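# Quantum Criticality from the Density Profiles in a Single Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density profiles of trapped atoms are now a standard probe of quantum critical points. Existing analyses either use the local density approximation (LDA), or remove its error with a family of traps tuned according to trial exponents. Here we show that one trap is enough. Two moments of the profile, integrated around closed loops in the $T$–$\mu$ plane, give linear equations for the bulk critical point and the exponents $z$ and $\nu$. The equations are exact in the scaling regime, at any ratio of trap frequency to temperature. The same data give the bulk scaling function beyond LDA. We prove that the scheme works for the Bose–Hubbard chain with weak hopping and any finite occupancy cutoff. With all outer shells present, it locates the upper edge of each Mott lobe with error $O(T^{3/2-\epsilon})$.

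---

Zhou and Ho [1] proposed two ways to extract a bulk $T=0$ phase boundary from trapped gases. The first uses LDA [2] and looks for a crossing of scaled densities. This approach was also developed by Hazzard and Mueller [3], tested by Monte Carlo [4], and used in experiments [5,6]. The second removes the LDA error through the trap-size scaling of Campostrini and Vicari [7]. Later work [8,9] likewise compares traps of different sizes. Three problems remain. First, removing the LDA error takes a family of traps, retuned at each temperature. Second, the tuning depends on the exponents one wants to measure. Third, to our knowledge, trap-size scaling at a Mott boundary has been established only in the free-fermion limit, and rests on numerical and field-theoretic evidence at finite repulsion [7,8,10]. We address all three problems below.

***(A) Algorithm for locating the critical point in a single trap:*** Consider a transition at $\mu_c$ out of an incompressible phase of density $n_0$, either the vacuum or a Mott insulator. The trap is $V=\kappa|\mathbf x|^2$ in $d$ dimensions. When $\bar\mu=\mu-\mu_c$ is small, the excess atoms form a central cloud surrounded by a plateau. From the profile $n(\mathbf x)$ we form

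$$N=\sum_{\mathbf x}\chi(\mathbf x/R)\,[n(\mathbf x)-n_0],\qquad W=\sum_{\mathbf x}\chi(\mathbf x/R)\,V(\mathbf x)\,[n(\mathbf x)-n_0].\tag{1}$$

The window $\chi(\mathbf y)$ equals 1 for $|\mathbf y|\le1$ and falls linearly to 0 at $|\mathbf y|=2$, with $R$ inside the plateau. As in [1], $T=1/\beta$ and $\mu$ are taken as calibrated.

Our input is the scaling hypothesis of [1,7], integrated over the cloud. It says that the cloud has a grand potential with $d\Omega=-S\,dT-N\,d\mu+W\,d\kappa/\kappa$ and

$$\Omega(b^{1/\nu}\bar\mu,\;b^zT,\;b^{2+1/\nu}\kappa)=b^z\,\Omega(\bar\mu,T,\kappa).\tag{2}$$

Set $\alpha=1/\nu z$ and $\gamma=\alpha+2/z$. Differentiating at $b=1$ gives

$$\Omega+TS=\gamma W-\alpha\bar\mu N.\tag{3}$$

For $z=2$ and $\nu=1/2$ this is the virial theorem of scale-invariant gases [11,12]. That $W$ is conjugate to the trap strength is also known [13]. We use these facts to turn the response to a change of trap into something measured without changing the trap.

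At fixed $\kappa$, the form $d(\beta\Omega)=(\Omega+TS)\,d\beta-\beta N\,d\mu$ is exact. Hence every closed loop in the $(\beta,\mu)$ plane satisfies

$$\boxed{\;\oint\beta N\,d\mu=\gamma\oint W\,d\beta-\alpha\oint\mu N\,d\beta+\alpha\mu_c\oint N\,d\beta\;}\tag{4}$$

All four integrals come from density profiles in one trap. The algorithm is to evaluate them on three rectangles and solve the linear system for $(\gamma,\alpha,\alpha\mu_c)$. This gives $\mu_c$, $z=2/(\gamma-\alpha)$ and $\nu=1/\alpha z$. Further loops test whether the system is critical at all. No LDA, trial exponents or numerical derivatives are used.

Three independent rectangles exist whenever $W/N$ varies with $T$ at fixed $\mu$. Indeed, if they did not, some form $[c_1W+(c_2+c_3\mu)N]\,d\beta$ with $(c_1,c_2,c_3)\ne0$ would be closed. The bracket would then be independent of $\mu$. It would therefore vanish, since $N$ and $W$ are exponentially small deep in the incompressible phase. As $N>0$, this forces $c_1\neq0$ and makes $W/N$ independent of $T$.

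***(B) Quantum criticality of 1D soft core bosons:*** To demonstrate the scheme without assuming Eq. (2), we take

$$H=-J\sum_x(b_x^\dagger b_{x+1}+{\rm h.c.})+\tfrac12\sum_xn_x(n_x-1).$$

The sites $|x|\le(L-1)/2$ form a ring, and $n_x\le n_{\max}$ for an arbitrary fixed $n_{\max}$. We add the trap $\kappa x^2n_x$ and fix an integer $0\le n_0<n_{\max}$. We shall prove the following.

*There is $J_0>0$, depending only on $n_{\max}$, such that for $0<J<J_0$ the bulk phase of density $n_0$ has an upper $T=0$ boundary $\mu_c$ and an effective hopping $J_*>0$ with this property. Put*

$$\omega=2\sqrt{J_*\kappa},\qquad E_j=\omega(j+\tfrac12),\qquad f_j=\frac1{e^{\beta(E_j-\bar\mu)}+1},\qquad R=\kappa^{-3/8}.$$

*Fix a small $\epsilon>0$. Let $T\to0$ with $\omega/T$, $T/\omega$ and $|\bar\mu|/T$ bounded. Then, uniformly in $L\ge1/T$,*

$$N=\sum_{j\ge0}f_j+O(T^{1/2-\epsilon}),\qquad W=\tfrac12\sum_{j\ge0}E_jf_j+O(T^{3/2-\epsilon}).\tag{5}$$

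Since $L$ is unrestricted, this includes the full cloud with all its outer superfluid and Mott shells. The free-fermion form is the one predicted in [7,8,14]. The relative error matches, up to $\epsilon$, the order of the finite-repulsion correction found at the vacuum boundary [10].

The leading terms in Eq. (5) derive from $\Omega=-T\sum_j\ln(1+e^{-\beta(E_j-\bar\mu)})$, which obeys Eq. (2) with $z=2$ and $\nu=1/2$. In the dilute limit $W/N=(\omega/4)\coth(\beta\omega/2)$, which varies with $T$. So the determinant of the linear system is a nonzero analytic function of the corners of the rectangles, and almost every triple is independent.

Fix such a triple in the variables $(\beta\omega,\bar\mu/\omega)$. In these variables, Eq. (5) perturbs a fixed invertible system by $O(T^{1/2-\epsilon})$. The algorithm is covariant under shifts and rescalings of energy, so it needs neither $\mu_c$ nor $\omega$ as input. Its output satisfies

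$$\mu_c^{\rm out}=\mu_c+O(T^{3/2-\epsilon}),\qquad z^{\rm out}=2+O(T^{1/2-\epsilon}),\qquad\nu^{\rm out}=\tfrac12+O(T^{1/2-\epsilon}).\tag{6}$$

***(C) Demonstration of the algorithm in (A):*** We prove Eq. (5) here and in (D). The exponent $p$ below is arbitrarily large. The constants $C_0$ and $C_p$ are independent of $J$, $T$ and $L$. The constant $C$ may also depend on $J$ and on the fixed parameters. "Rapidly" means faster than any power, and $|A|^2=A^\dagger A$ for operators.

*Step 1: Dressing the Mott state.* Let $q_x=n_x-n_0$ and $Q=\sum_xq_x$. Call a site empty if $q=0$, a particle if $q=1$, and a defect otherwise. Let $m_x$ and $d_x$ project on a particle and on a defect. Let $a_x$ turn a particle into an empty site, and let $|0\rangle$ be the state with all sites empty. Up to a constant, $H-n_0Q=H(J)$, where

$$H(s)=H_0+s\sum_xK_x,\qquad H_0=\tfrac12\sum_xq_x(q_x-1)\ge\sum_xd_x,$$

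and $K_x=-(b_x^\dagger b_{x+1}+{\rm h.c.})$. We use two known results.

(i) *Gap stability* (Theorem 1 of [15], Theorem 1 of [16]). Add a finite-range perturbation of strength $s$ to an on-site Hamiltonian with integer spectrum and a unique ground state. For small $s$ and all large $L$, the bands grown from the levels 0 and 1 stay at least $1/2$ from each other and from the rest of the spectrum.

Apply this to $2H(s)+Q=\sum_xq_x^2+2s\sum_xK_x$. For $s\le J_0$, the lowest level of $H(s)$ with $Q=0$ and the lowest $L$ levels with $Q=1$ are isolated in their sectors by a gap $1/4$. Call their projectors $P_0(s)$ and $P_1(s)$.

(ii) *Spectral flow* ([17]; Proposition 2.4 and Secs. 3–5 of [18]). Take the even, rapidly decaying function $w$ of [18], with $\int w=1$ and Fourier support in $[-1/5,1/5]$. With $\tau_t^s$ the Heisenberg evolution under $H(s)$, set

$$Y_x=\int dt\,w(t)\int_0^tdu\,\tau^s_u(K_x),\qquad F_x=\int dt\,w(t)\,\tau^s_t(K_x),$$

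and solve $\partial_s\mathcal U=i\sum_xY_x\,\mathcal U$ with $\mathcal U(0)=1$. Then $P_i(s)=\mathcal UP_i(0)\mathcal U^\dagger$. Both $\tau$ and $\mathcal U$ obey Lieb–Robinson bounds. Consequently $Y_x$, $F_x$, $q_x$ and their conjugates by $\mathcal U$ are approximated by operators within distance $\ell$ of $x$, with errors that decrease rapidly in $\ell$, uniformly in $s$ and $L$. They also converge rapidly as $L\to\infty$.

Since $i[H(s),Y_x]=F_x-K_x$, integrating in $s$ gives

$$\mathcal U(J)^\dagger H(J)\,\mathcal U(J)=H_0+J\sum_x\Phi_x,\qquad\Phi_x=\frac1J\int_0^Jds\;\mathcal U^\dagger F_x\,\mathcal U.$$

The operator $F_x$ conserves $Q$ and cannot change the energy by more than $1/5$. Hence $\Phi_x$ commutes with $Q$, $P_0(0)$ and $P_1(0)$. Duhamel's formula gives $\|\Phi_x-F_x(0)\|\le C_0J$. Here $F_x(0)$ is the part of $K_x$ that commutes with $H_0$. It equals $-(n_0+1)(a_x^\dagger a_{x+1}+{\rm h.c.})$ plus a term that vanishes unless the bond holds a defect.

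We now make the block structure local, extending to the one-particle band an idea used for ground states in [19]. Take the expectation of $\Phi_x$ in the empty state on all sites outside the ball $B$ of radius $\ell$ about $x$. This preserves the three commutation relations, now with the projectors of $B$. It is also within a factor 2 of the best approximation on $B$. Taking differences in $\ell\ge1$ gives

$$\Phi_x-F_x(0)=\sum_\ell\Phi_{x,\ell},\qquad\|\Phi_{x,\ell}\|\le\min(C_0J,\,C_p\ell^{-2p})\le C_p\,\eta\,\ell^{-p},\qquad\eta=\sqrt J.$$

From each $\Phi_{x,\ell}$ subtract a constant and a term $\sum t_{yz}a_y^\dagger a_z$, chosen to reproduce its action on the empty and one-particle states of $B$. The remainder annihilates those states. As a quadratic form it is therefore bounded by

$$C_0\,\ell^2\,\|\Phi_{x,\ell}\|\Big(\sum_{y\in B}d_y+\sum_{y<z\in B}m_ym_z\Big).$$

The one-particle terms add up to a Hermitian matrix invariant under translation and reflection, which is therefore real. Define $\mu_c-n_0=O(J)$ as its eigenvalue at zero momentum. Writing $\mathcal U=\mathcal U(J)$ and dropping a constant, we obtain

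$$\mathcal K\equiv\mathcal U^\dagger(H-\mu_cQ)\,\mathcal U=H_0+\sum_{\ell\ge1}t_\ell\sum_x|a_{x+\ell}-a_x|^2+\mathcal R,\tag{7}$$

$$\pm\mathcal R\le C_0J\sum_xd_x+C_pJ\eta\sum_{\ell\geq1}\ell^{-p}\sum_xm_xm_{x+\ell}.\tag{8}$$

Here $t_1=(n_0+1)J+O(J\eta)$, and $|t_\ell|\le C_pJ\eta\,\ell^{-p}$ for $\ell\ge2$. We set $J_*=\sum_\ell\ell^2t_\ell$. By (ii), $\mu_c$ and $J_*$ converge rapidly in $L$, so we may identify them with their limits. Note also that $\mathcal K$ is a sum of terms on balls, with rapidly decreasing norms, each of which annihilates $|0\rangle$.

To see that $\mu_c$ is the bulk boundary, use

$$m_xm_{x+\ell}=|a_x(a_{x+\ell}-a_x)|^2\le|a_{x+\ell}-a_x|^2,\qquad\sum_x|a_{x+\ell}-a_x|^2\le\ell^2\sum_x|a_{x+1}-a_x|^2.$$

For small $J$ these give $\mathcal K\ge\frac12\sum_xd_x$. So $\mathcal U|0\rangle$ is the ground state just below $\mu_c$. On states without defects they also give $\mathcal K\le C_0J\sum_x|a_{x+1}-a_x|^2$. Above $\mu_c$, put one particle in the lowest sine mode of each block of length $\ell$. This lowers the energy by at least $\bar\mu-C\ell^{-2}$ per block. Since $\mathcal K\ge0$, the ground-state density must then exceed $n_0$.

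*Step 2: Adding the trap.* Introduce real sources $|\lambda_1|,|\lambda_2|\le\lambda_0$ and define

$$v(x)=\kappa x^2-\bar\mu+\chi(x/R)(\lambda_1T+\lambda_2\kappa x^2),\qquad\mathcal K_v=\mathcal K+\mathcal U^\dagger\sum_xv(x)q_x\,\mathcal U.$$

With $Z(\lambda)={\rm Tr}\,e^{-\beta\mathcal K_v}$, we have $N=-\partial_{\lambda_1}\ln Z$ and $\beta W=-\partial_{\lambda_2}\ln Z$ at $\lambda=0$.

Because $Y_x$ conserves $Q$, the dressed potential equals $\sum_xv(x)q_x+\sum_x\Psi_x$, where

$$\Psi_x=\int_0^Jds\;\mathcal U(s)^\dagger\,i\Big[\sum_y\big(v(y)-v(x)\big)q_y,\;Y_x\Big]\,\mathcal U(s).$$

With $g_x=\kappa(1+|x|)$, we have $|v(y)-v(x)|\le Cg_x(1+{\rm dist}(x,y))^2$. So $\Psi_x$ splits into $Q$-conserving terms $\Psi_{x,\ell}$ on balls $B$, with norms at most $Cg_x\ell^{-p}$.

Translation invariance gives $\langle0|\mathcal U^\dagger q_x\mathcal U|0\rangle=0$. The expectations of the $\Psi_{x,\ell}$ in $|0\rangle$ therefore sum to zero, and we subtract its own expectation from each term. Then $\Psi_{x,\ell}|0\rangle$ has $Q=0$ and is orthogonal to $|0\rangle$, so each of its components contains a hole, which is a defect. By Cauchy–Schwarz, for any $\xi>0$,

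$$\pm\Psi_{x,\ell}\le C\ell^{-p}\Big[g_x\sum_{y\in B}(m_y+d_y)+\xi\sum_{y\in B}d_y+g_x^2/\xi\Big].\tag{9}$$

*Step 3: Comparison with free fermions.* Let $r_0=\lceil T^{-5/6}\rceil$, and let $I=[-r,r]$ with $r_0\le r\le5r_0$. Note that $R\sim T^{-3/4}\ll r_0$. Let $\mathcal K_I$ be the restriction of $\mathcal K_v$ to states that are empty outside $I$, and let $Z_I$ be its partition function.

Embed each site in the product of a two-level system (particle or no particle) and a defect label. In the larger space, the Jordan–Wigner transformation of the $a_x$ on $I$ gives canonical fermions $c_x$. Write $\Gamma(A)=\sum A_{xy}c_x^\dagger c_y$.

Put $\kappa'=(1+\lambda_2)\kappa$ and $h=-J_*\Delta+\kappa'x^2$, where $\Delta$ is the lattice Laplacian on $I$ with zero boundary conditions. Set $\delta=T^{1/2-\epsilon}$ and $\Lambda=T^{1-\epsilon/2}$. Let $P$ project on $h\le\Lambda$, and let $\bar P=1-P$. We shall bound the corrections by

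$$\mathcal E=\Gamma\big(h(\delta P+\bar P)\big).$$

(a) *Levels.* We compare the eigenvalues $e_j$ of $h$ with the continuum values $E_j'=E_j\sqrt{1+\lambda_2}$. Linear interpolation of a normalized lattice function $\phi$ preserves its kinetic energy and raises its potential energy by at most $\kappa'/6$. The interpolant has squared norm $1-\|\nabla\phi\|^2/6\ge1/3$.

Conversely, average a normalized continuum function over unit cells. This does not raise the kinetic energy, loses at most $\|\phi'\|^2/\pi^2$ of the squared norm, and replaces $x^2$ by at most $(|x|+\frac12)^2$. Oscillator states below $2\Lambda$ have size $O(\Lambda^{1/2}/T)\ll r_0$, so they can be cut off inside $I$ with rapidly vanishing error. The min-max principle gives

$$e_j\ge E_j'/4\ \ \text{for all }j,\qquad e_j=E_j'\,[1+O(T^{1/2})]\ \ \text{for }E_j'\le2\Lambda.\tag{10}$$

In particular $h\ge T/C$.

(b) *Collisions.* Split $c=c^<+c^>$ according to $P$ and $\bar P$. A normalized $\phi=P\phi$ has $\|\nabla\phi\|^2\le\Lambda/J_*$ and $|\phi(x)|^2\le\|\nabla\phi\|$. With $o_x=c_{x+\ell}-c_x$, the operator norms therefore obey

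$$\|c_x\|\le1,\qquad\|c_x^<\|^2\le(\Lambda/J_*)^{1/2},\qquad\|o_x^<\|^2\le\ell^2\Lambda/J_*.$$

By the Pauli principle,

$$c_xc_{x+\ell}=c_xo_x^>-o_x^<c_x^>+c_x^<o_x^<.$$

In each term, bound the left factor by its norm and sum the square of the right factor over $x$. Using $-J_*\Delta\le h$ and $\Lambda\bar P\le h\bar P$, we get for small $T$

$$J_*\sum_xm_xm_{x+\ell}\le3\ell^2\Big[2\Gamma(h\bar P)+(\Lambda/J_*)^{1/2}\,\Gamma(hP)\Big]\le6\ell^2\mathcal E.$$

So the last term of Eq. (8) is at most $C_0\eta\,\mathcal E$. The same bound covers the replacement of $a_x^\dagger a_{x+\ell}$ by $c_x^\dagger c_{x+\ell}$ in Eq. (7). The difference vanishes for $\ell=1$, and otherwise acts only when $[x,x+\ell]$ holds at least two particles.

(c) *Dispersion and window.* Summation by parts gives ${\rm Re}\langle x^2\phi,-\Delta\phi\rangle\ge-\|\phi\|^2$. Since $h\ge T/C$, every $\phi=P\phi$ satisfies

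$$\|J_*\Delta\phi\|^2+\|\kappa'x^2\phi\|^2\le C\|h\phi\|^2\le C\Lambda\langle\phi,h\phi\rangle.\tag{11}$$

Let $A_1$ be the form $\frac14J_*\sum_{x\in\mathbb Z}|\Delta\phi(x)|^2$, with $\phi$ extended by zero. Let $A_2=\kappa'x^2\,\mathbf 1_{|x|\ge R}$. Both lie between 0 and $h$.

The two terms of $A_1$ outside $I$ are end values of $|\nabla\phi|^2$. Each is at most $\|\nabla\phi\|^2/|I|+2\|\nabla\phi\|\|\Delta\phi\|$. Equation (11) then gives

$$PA_1P\le C\Lambda^{1/2}hP,\qquad PA_2P\le\frac{C\Lambda}{\kappa R^2}\,hP,$$

and both are at most $\delta hP$. Since $A_i\le2PA_iP+2\bar PA_i\bar P$, we have $\Gamma(A_i)\le2\mathcal E$.

With $\zeta(k)=2-2\cos k$, one has $0\le\ell^2\zeta(k)-\zeta(\ell k)\le\ell^4\zeta(k)^2$. So the hopping matrix in Eq. (7) differs from $-J_*\Delta$ by at most $C_0\eta A_1$. Likewise $|v(x)-v(0)-\kappa'x^2|\le4\lambda_0A_2$.

(d) *Dressing of the trap.* Sum Eq. (9) over the balls that meet $I$. The other balls contribute nothing. The constant is $O(\kappa^2r^3)=O(T^{3/2})$. The particle term is $o(1)\,\mathcal E$, because $g_x\le CT^{1/2}(\kappa x^2+T)\le CT^{1/2}h$. The coefficient of the defects is $C\xi+o(1)$. The bare potential on a defect is also $o(1)$, since $|v|\le CT^{1/3}$ on $I$.

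Now choose $J_0$ and $\lambda_0$ small, then $\xi$, then $T$. Collecting (b)–(d), we find

$$\mathcal K_I\ge\Gamma(h+v(0))-\tfrac12\mathcal E+\tfrac12\sum_xd_x-CT^{3/2}.\tag{12}$$

On states without defects we also have

$$\mathcal K_I\le\Gamma(h+v(0))+\tfrac12\mathcal E+CT^{3/2}.\tag{13}$$

The right sides describe free fermions. By min-max, Eq. (12) on the larger space bounds $Z_I$ from above, and Eq. (13) bounds it from below. Defects contribute a factor of at most $(1+n_{\max}e^{-\beta/2})^{|I|}$. This factor and the levels above $\Lambda/2$ give rapidly vanishing corrections. By Eq. (10), the other levels equal $E'_j$ up to a relative error $O(\delta)$. Hence

$$\ln Z_I(\lambda)=\ln Z_{\rm osc}(\lambda)+O(\delta),\qquad Z_{\rm osc}=\prod_j\Big(1+e^{-\beta(E_j'-\bar\mu)-\lambda_1}\Big).\tag{14}$$

***(D) Finite size effects of the outer shells:*** The outer shells are strongly interacting, and we do not solve them. Instead we use the local variational property of Gibbs states [20] to find a place in the plateau where the chain can be cut at negligible cost.

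Let $\rho$ be the Gibbs state of $\mathcal K_v$, and let $\pi_y={\rm Tr}\,\rho\,(m_y+d_y)$. Write $\mathcal K_v=\mathcal K_I+\mathcal K_{\rm out}+\mathcal B$, where $\mathcal K_{\rm out}$ is the restriction to states empty on $I$. Only balls straddling an end of $I$ contribute to $\mathcal B$. Each contribution either annihilates $|0\rangle$ or obeys Eq. (9). Therefore

$$|{\rm Tr}\,\rho\,\mathcal B|\le C(\theta_r+T^{3/2}),\qquad\theta_r=\sum_y\frac{\pi_y}{(1+||y|-r|)^p}.$$

Take $r\ge4r_0/3$. The same bound then holds in the state $\sigma\otimes\rho_{\rm out}$, for any state $\sigma$ on $I$ that is empty outside $I_0=[-r_0,r_0]$.

Let $\mathcal F$ denote energy minus $T$ times entropy. Subadditivity of entropy gives

$$-T\ln Z(\lambda)\ge\mathcal F_I^\lambda(\rho_I)+\mathcal F_{\rm out}(\rho_{\rm out})-C(\theta_r+T^{3/2}).\tag{15}$$

For any sources $\lambda'$, the Gibbs variational principle gives

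$$-T\ln Z(\lambda')\le\mathcal F_I^{\lambda'}(\sigma)+\mathcal F_{\rm out}(\rho_{\rm out})+C(\theta_r+T^{3/2}).\tag{16}$$

The same $\mathcal F_{\rm out}$ can be used in both. The sources lie within $2R\ll r_0$, so they change $\mathcal K_{\rm out}$ by a rapidly vanishing amount.

First take $\lambda'=\lambda$ and $\sigma$ empty. Then $\mathcal F_I^\lambda(\rho_I)\le C(\theta_r+T^{3/2})$. On the other hand, Eq. (12) bounds $\mathcal K_I$ below by $\frac12\Gamma(h)+\frac12\sum d_x+\Gamma(v(0))-CT^{3/2}$. Half of the first two terms is at least $\frac14\kappa'r_0^2\sum_{r_0\le|y|\le r}(m_y+d_y)$. What remains has free energy at least $-CT$, by Eq. (10). Since $\kappa'r_0^2\sim T^{1/3}$, we get

$$\sum_{r_0\le|y|\le r}\pi_y\le CT^{-1/3}(T+\theta_r).\tag{17}$$

Define $M_k=\sum_{r_0\le|y|\le kr_0}\pi_y$. For $2\le k\le5$, average $\theta_r$ over $(k-\frac23)r_0\le r\le(k-\frac13)r_0$. Some $r$ in this range has $\theta_r\le CM_k/r_0+CT^2$. Inserting it in Eq. (17) gives

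$$M_{k-1}\le C\big(T^{2/3}+T^{1/2}M_k\big).$$

Starting from the trivial bound $M_5\le CT^{-5/6}$, three iterations give $M_2\le CT^{2/3}$. Hence some $r\in[\frac43r_0,\frac53r_0]$ has $\theta_r\le CT^{3/2}$.

With this $r$, take $\sigma$ to be the Gibbs state on $I_0$ with sources $\lambda'$. Subtract Eq. (15) from Eq. (16), and use $\mathcal F_I^\lambda(\rho_I)\ge-T\ln Z_I(\lambda)$ together with Eq. (14). Exchanging $\lambda$ and $\lambda'$ gives the opposite inequality. Thus, uniformly in $L$,

$$\frac{Z(\lambda)}{Z(0)}=\frac{Z_{\rm osc}(\lambda)}{Z_{\rm osc}(0)}+O(\delta).\tag{18}$$

It remains to differentiate. Vary one source at a time, and let it be complex. For Hermitian $A$ and $B$ one has $|{\rm Tr}\,e^{A+iB}|\le{\rm Tr}\,e^A$. So the difference of the two ratios in Eq. (18) is analytic and bounded by $C$ on the disc $|\lambda|\le\lambda_0$.

The Taylor polynomial of this difference, of degree $n$, is bounded by $C(\delta+2^{-n})$ on $[-\lambda_0/2,\lambda_0/2]$. By Bernstein's inequality, its derivative at 0 is at most $Cn(\delta+2^{-n})$. Taking $n\approx\log_2(1/\delta)$ gives $O(\delta|\ln\delta|)$. The derivatives of $-\ln Z_{\rm osc}$ at 0 are $\sum_jf_j$ and $\frac\beta2\sum_jE_jf_j$. Absorbing the logarithm into $\epsilon$ proves Eq. (5), and with it Eq. (6).

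***(E) Bulk scaling function:*** The fixed-$D$ scheme of [1] yields a scaling function of the trapped gas, which still depends on $D=\kappa/T^\gamma$. The bulk function $\mathcal G$ is defined by $n-n_0=T^{d/z+1-\alpha}\mathcal G(u)$, with $u=\bar\mu/T^\alpha$. We now recover it from the data used in (A).

By Eq. (2), $\mathcal M=D^{d/2}T^{\alpha-1}N$ depends only on $u$ and $D$. The Maxwell relation $\kappa\,\partial_\kappa N=-\partial_\mu W$ gives its slope,

$$D\,\partial_D\mathcal M=D^{d/2}T^{\alpha-1}\Big(\frac d2N-\partial_\mu W\Big).$$

Assume the usual gradient expansion: $\mathcal M$ expands in integer powers of $D$ and can be differentiated term by term. Its leading term is $\mathcal M(u,0)=\int d^dy\,\mathcal G(u-y^2)$, an Abel transform that determines $\mathcal G$.

In one trap, $m$ temperatures in fixed ratios supply $m$ values and $m$ slopes of $\mathcal M$. The polynomial of degree $2m-1$ that matches them gives $\mathcal M(u,0)$ with error $O(D^{2m})$, compared with $O(D)$ for LDA. For $m=1$,

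$$\mathcal M(u,0)=D^{d/2}T^{\alpha-1}\Big[\Big(1-\frac d2\Big)N+\partial_\mu W\Big]+O(D^2).\tag{19}$$

Werner [12] used a measured derivative in a similar way to cancel finite-range errors.

For the scaling limit (5) of the chain, the gradient expansion follows from the Euler–Maclaurin formula, with $\mathcal M(u,0)=\ln(1+e^u)/(2\sqrt{J_*})$. This is the Abel transform of

$$\mathcal G(u)=\frac1{\sqrt{J_*}}\int\frac{dk}{2\pi}\,\frac1{e^{k^2-u}+1}.$$

That this is the true bulk function follows from Step 3 with $\kappa=0$. There $\Psi_x=0$, so Eqs. (12) and (13) hold on arbitrarily long segments. Cutting the ring into three segments costs a bounded energy. The two bounds thus fix the scaling limit of the bulk pressure, and convexity in $\mu$ fixes that of the density.

As an example, in the dilute limit $N=e^u/[2\sinh(\omega/2T)]$. The relative error of LDA is $-(\omega/T)^2/24$ to leading order, while that of Eq. (19) is $-7(\omega/T)^4/5760$. At $\omega=T$ the errors are about $4\%$ and $0.1\%$.

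The critical point, both exponents and the bulk scaling function can therefore be obtained without changing the trap. The scheme requires an incompressible phase around the critical cloud. The lower edge of a Mott lobe thus calls for a potential that confines holes, and thermal transitions are not covered. For a general universality class, Eq. (4) rests on the same scaling hypothesis as [1]. For the weak-hopping Bose–Hubbard chain with finite occupancy, Eq. (6) holds without that hypothesis. We have not studied the effect of imaging noise, which will depend on the choice of loops.

---

[1] Q. Zhou and T.-L. Ho, Phys. Rev. Lett. **105**, 245702 (2010); arXiv:1006.1174.

[2] T.-L. Ho and Q. Zhou, Nature Phys. **6**, 131 (2010).

[3] K. R. A. Hazzard and E. J. Mueller, Phys. Rev. A **84**, 013604 (2011).

[4] S. Fang *et al.*, arXiv:1009.5155.

[5] X. Zhang, C.-L. Hung, S.-K. Tung and C. Chin, Science **335**, 1070 (2012).

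[6] B. Yang *et al.*, Phys. Rev. Lett. **119**, 165701 (2017).

[7] M. Campostrini and E. Vicari, Phys. Rev. Lett. **102**, 240601 (2009); Phys. Rev. A **81**, 023606 (2010); **81**, 063614 (2010).

[8] G. Ceccarelli, C. Torrero and E. Vicari, arXiv:1109.1663.

[9] G. Ceccarelli, C. Torrero and E. Vicari, arXiv:1211.6224.

[10] M. Campostrini and E. Vicari, Phys. Rev. A **82**, 063636 (2010).

[11] J. E. Thomas, J. Kinast and A. Turlapov, Phys. Rev. Lett. **95**, 120402 (2005).

[12] F. Werner, Phys. Rev. A **78**, 025601 (2008); arXiv:0803.3277.

[13] V. Romero-Rochín, Phys. Rev. Lett. **94**, 130601 (2005).

[14] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989); S. Sachdev, T. Senthil and R. Shankar, Phys. Rev. B **50**, 258 (1994).

[15] D. A. Yarotsky, arXiv:math-ph/0411042.

[16] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

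[17] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[18] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[19] S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[20] H. Araki and G. L. Sewell, Commun. Math. Phys. **52**, 103 (1977).
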